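\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,centering]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\A}{\mathcal A}
\newcommand{\dH}{\overline{d_H}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Var}{\operatorname{Var}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{Exact instability and sharp stability of the Weinstock inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For two smooth, conformally equivalent planar domains $\Om$ and $\om$, we construct domains with rectifiable boundary, arbitrarily close to $\Om$, whose whole perimeter normalized Steklov spectrum is \emph{equal} to that of $\om$. In particular, equality in the Weinstock inequality occurs near every smooth simply connected shape. We also find the optimal rate of stability of this inequality under any prescribed modulus of continuity for $\log|g'|$, where $g$ is the conformal map. For a $C^{0,\alpha}$ bound, the optimal exponent is $1+\frac1{2\alpha}$ if $\alpha<\frac12$. If $\alpha\ge\frac12$, and also for convex sets, the inequality is quadratic up to a necessary logarithm, and we compute the best asymptotic constant.
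\end{abstract}
\maketitle

\section{Introduction}
Let $\Om\subset\R^2=\CC$ be a \emph{rectifiable domain}, that is, a bounded domain whose boundary consists of finitely many disjoint rectifiable Jordan curves. The eigenvalues of the Steklov problem
\[
\Delta u=0\ \text{ in }\Om,\qquad \partial_nu=\sigma u\ \text{ on }\partial\Om
\]
are defined by
\begin{equation}\label{def}
\sigma_k(\Om)=\inf_{X}\ \sup_{u\in X\setminus\{0\}}\frac{\int_\Om|\nabla u|^2dx}{\int_{\partial\Om}u^2\,d\mathcal H^1},\qquad k\ge0.
\end{equation}
Here $X$ runs over the $(k+1)$-dimensional subspaces of $H^1(\Om)\cap C(\overline\Om)$, and the quotient is $+\infty$ if its denominator vanishes. For Lipschitz domains this is the usual spectrum. Weinstock's inequality \cite{We} states that $|\partial\Om|\sigma_1(\Om)\le2\pi$ if $\Om$ is simply connected.

Answering a question of Girouard and Polterovich \cite{GP}, Bucur and Nahon \cite[Theorem 1.1]{BN} proved that this inequality is unstable: if $\Om$ and $\om$ are smooth and conformal, each normalized eigenvalue of $\om$ is a limit of those of small perturbations of $\Om$. Our first result replaces the limit by an equality, for all eigenvalues at once.

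\begin{thm}\label{A}
Let $\Om,\om$ be bounded planar domains of class $C^{1,\alpha}$, let $g:\om\to\Om$ be a conformal bijection and let $\Lambda\ge\sup|g'|$. For every $\epsilon>0$ there is a rectifiable domain $\Om_\epsilon$, conformal to $\Om$ and bounded by quasicircles, such that
\[
d_H(\Om_\epsilon,\Om)+d_H(\partial\Om_\epsilon,\partial\Om)<\epsilon,\qquad|\partial\Om_\epsilon|=\Lambda|\partial\om|,
\]
and
\[
|\partial\Om_\epsilon|\,\sigma_k(\Om_\epsilon)=|\partial\om|\,\sigma_k(\om)\qquad\text{for every }k\ge0.
\]
\end{thm}

Smoothing $\Om_\epsilon$ gives back the theorem of \cite{BN}. Some roughness is unavoidable in the exact statement, since a simply connected Lipschitz domain with the spectrum of a disk is a disk (Remark \ref{rough}). When $\om$ is the unit disk $\D$, the condition on $\Lambda$ is optimal as well.

\begin{cor}\label{B}
For a bounded Jordan domain $\Om$ and $\Lambda>0$, the following are equivalent.
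\begin{enumerate}
\item Some conformal bijection $g:\D\to\Om$ satisfies $|g'|\le\Lambda$.
\item There are rectifiable Jordan domains $\Om_n$ with $d_H(\partial\Om_n,\partial\Om)\to0$, having the same perimeter and the same Steklov spectrum as the disk of radius $\Lambda$.
\item There are rectifiable Jordan domains $\Om_n$ with $d_H(\partial\Om_n,\partial\Om)\to0$, $|\partial\Om_n|\to2\pi\Lambda$ and $|\partial\Om_n|\sigma_1(\Om_n)\to2\pi$.
\end{enumerate}
\end{cor}

Karpukhin and Lagac\'e \cite{KL} extended the result of \cite{BN} to Lipschitz manifolds of any dimension and to rough weights, again as a statement about limits. Hu, Shi and Tang \cite{HST} recently found pairs of noncongruent isospectral convex domains, whereas the disk is determined by its spectrum among smooth simply connected domains \cite{Ed}. Our construction comes from function theory. Keldysh and Lavrentiev \cite{KeL} discovered non-circular rectifiable Jordan domains whose Riemann map has $|g'|=1$ almost everywhere on $\T=\partial\D$, and Duren, Shapiro and Shields \cite{DSS} related them to singular measures of Zygmund class. We use their mechanism, and prescribe in addition the approximate shape, the boundary length element and the conformal type.

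We next turn to stability. For a rectifiable Jordan domain of perimeter $2\pi$, put
\[
\delta(\Om)=1-\sigma_1(\Om),\qquad\dH(\Om,\D)=\inf_{c\in\CC}d_H(\Om,\D+c).
\]
As in \cite{BN}, let $\A(K,\alpha)$ be the class of smooth simply connected domains of perimeter $2\pi$ having a Riemann map with $\|\log|g'|\|_{C^{0,\alpha}(\T)}\le K$. Theorem 1.2 of \cite{BN} gives $\delta\ge c\,\dH^{\,2+2/\alpha}$ in this class. It is shown there that the exponent cannot be less than $2$, and its optimal value is left open. For planar convex sets, Gavitone, La Manna, Paoli and Trani \cite{GLPT} obtained the exponent $5/2$. Polygons with a given number of sides, compared with the regular one, are treated in \cite{CZ}.

For a class $\mathcal C$ of domains of perimeter $2\pi$, the best possible stability estimate is described by
\[
D_{\mathcal C}(s)=\sup\{\dH(\Om,\D):\Om\in\mathcal C,\ \delta(\Om)\le s\}.
\]
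Below, $\asymp$ means that the ratio stays between two positive constants depending on the class, and $\sim$ means that it tends to $1$.

\begin{thm}\label{C}
Let $K>0$, and let $\mathcal K$ be the class of convex domains of perimeter $2\pi$. As $s\to0$,
\begin{align*}
D_{\A(K,\alpha)}(s)&\asymp s^{\frac{2\alpha}{1+2\alpha}}&&\text{if }0<\alpha<\tfrac12,\\
D_{\A(K,\alpha)}(s)&\sim\sqrt{\frac{s\log(1/s)}{2(1+\alpha)}}&&\text{if }\tfrac12\le\alpha\le1,\\
D_{\mathcal K}(s)&\sim\tfrac12\sqrt{s\log(1/s)}.
\end{align*}
\end{thm}

With $d=\dH(\Om,\D)\to0$, the corresponding inequalities are
\[
\delta\ge c\,d^{1+\frac1{2\alpha}},\qquad\delta\ge(1+\alpha-o(1))\frac{d^2}{\log(1/d)},\qquad\delta\ge(2-o(1))\frac{d^2}{\log(1/d)}.
\]
We do not determine the best constant $c$ in the first one.

A bound on $\|\log|g'|\|_\infty$ does not give stability \cite[Section 4]{BN}, but any modulus of continuity does. Let $\mu:[0,\infty)\to[0,\infty)$ be continuous, concave and nondecreasing, and vanish only at $0$. Let $\A(\mu)$ be the class of Jordan domains of perimeter $2\pi$ having a Riemann map $g$ such that $\log|g'|$ extends continuously to $\overline\D$, with
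\[
\big|\log|g'(e^{it})|-\log|g'(e^{it'})|\big|\le\mu(|t-t'|).
\]
Define the increasing function $\eta$ by
\[
\eta(s)=\mu(h)^2,\qquad\text{where }h\,\mu(h)^2=s.
\]
Finally, define $F_{\mathcal C}$ like $D_{\mathcal C}$, using the Fraenkel asymmetry $\mathcal F(\Om)=\inf|\Om\triangle B|/|\Om|$ in place of $\dH$. The infimum is over disks $B$ with $|B|=|\Om|$.

\begin{thm}\label{E}
For every such $\mu$, as $s\to0$,
\[
D_{\A(\mu)}(s)\asymp\sqrt{s\log(1/s)}+\eta(s),\qquad F_{\A(\mu)}(s)\asymp\sqrt s+\eta(s).
\]
\end{thm}

For $\mu(h)=Kh^\alpha$ one has $\eta(s)\asymp s^{2\alpha/(1+2\alpha)}$. Thus the optimal exponent for the Fraenkel asymmetry is $\max\{2,1+\frac1{2\alpha}\}$.

Section 2 contains the proof of Theorem \ref{A}. In Section 3 we prove Corollary \ref{B} and the upper bounds in Theorems \ref{C} and \ref{E}. The matching examples are in Section 4. For the classical facts on Hardy spaces, conformal maps and Fourier series we refer to \cite{Du,Po,Zy}.

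\section{The Steklov problem and exact instability}

We write $dm=dt/2\pi$ on $\T$. For a weight $W$ on the boundary of a domain $U$, we define $\sigma_k(U,W)$ by \eqref{def} with $W\,d\mathcal H^1$ in the denominator. The construction rests on two facts.
\begin{itemize}
\item Let $G$ be continuous and injective on $\overline U$, holomorphic in $U$, and absolutely continuous along $\partial U$ with speed $W$. Composition with $G$ preserves the Dirichlet integral and continuity up to the boundary. Hence
\begin{equation}\label{inv}
\sigma_k(G(U))=\sigma_k(U,W),\qquad|\partial G(U)|=\int_{\partial U}W\,d\mathcal H^1.
\end{equation}
\item A harmonic function such as $\log|G'|$ is not determined by its boundary values almost everywhere. Subtracting the Poisson integral of a singular measure changes the shape of $G(U)$ but not the weight.
\end{itemize}

The singular measures we need are classical. The covering argument below is the one used in \cite{AAN}.

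\begin{lem}\label{sing}
There are singular probability measures $\nu_n$ on $\T$ such that the functions $H_n(z)=\int\frac{\zeta+z}{\zeta-z}\,d\nu_n(\zeta)$ satisfy $(1-|z|)|H_n'(z)|\le C/n$ in $\D$.
\end{lem}

\begin{proof}
Let $E_n=\frac1n(\frac12+\Z+i\Z)$, and let $H_n:\D\to\{\Re w>0\}\setminus E_n$ be a universal covering with $H_n(0)=1$. Its image contains no disk of radius $1/n$. By the Bloch--Landau theorem it contains a disk of radius $c(1-|z|)|H_n'(z)|$ for each $z$, with $c$ universal. This gives the estimate.

As $\Re H_n>0$, the function $H_n$ is the Herglotz integral of a probability measure $\nu_n$ and has finite radial limits almost everywhere. A radial limit of a covering map cannot belong to the covered domain. By the boundary uniqueness theorem, each point of $E_n$ is a radial limit only on a null set. So $\Re H_n$ has radial limit $0$ almost everywhere, which means that $\nu_n$ is singular.
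\end{proof}

Integrating along radii, we get
\begin{equation}\label{growth}
|H_n(z)-1|\le\frac Cn\log\frac1{1-|z|},
\end{equation}
so that $\nu_n\rightharpoonup m$.

In the rest of this section $0<\alpha<1$, and $U$ is a bounded domain whose boundary consists of disjoint circles $\Gamma_0,\dots,\Gamma_J$, with $\Gamma_0$ the outer one. We put $d(z)=\operatorname{dist}(z,\partial U)$.

\begin{lem}\label{Sn}
There are linear maps $S_n$, from real functions $\psi\in C^{0,\alpha}(\partial U)$ to harmonic functions in $U$, such that for each $\psi$:
\begin{enumerate}
\item $S_n\psi$ has nontangential limit $\psi$ almost everywhere on $\partial U$;
\item if $\psi\ge0$, then $S_n\psi\le\max\psi$;
\item $S_n\psi\to0$ locally uniformly, and $\sup_Ud\,|\nabla S_n\psi|\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose first that $U=\D$. Set $S_n\psi=\Re\Psi_n$, where
\[
\Psi_n(z)=\int\frac{\zeta+z}{\zeta-z}\,\psi(\zeta)\,d(m-\nu_n)(\zeta).
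\]
Fatou's theorem gives (1), and (2) is clear. Since $\nu_n\rightharpoonup m$, we have $\Psi_n\to0$ locally uniformly. In the integral for $\Psi_n'(z)$, write $\psi(\zeta)=\psi(z/|z|)+O(|\zeta-z|^\alpha)$. By H\"older's inequality,
\[
|\Psi_n'(z)|\le C|H_n'(z)|+C\Big(\int\frac{d(m+\nu_n)}{|\zeta-z|^2}\Big)^{1-\frac\alpha2}
=C|H_n'(z)|+C\Big(\frac{1+\Re H_n(z)}{1-|z|^2}\Big)^{1-\frac\alpha2}.
\]
With \eqref{growth}, this yields $d\,|\Psi_n'|\le C/n+Cd^{\alpha/2}\log(e/d)$. Together with the locally uniform convergence, this proves (3).

In general, let $D_j$ be the component containing $U$ of the complement of $\Gamma_j$ in the Riemann sphere. Transfer the construction to $D_j$ by a M\"obius map, and apply it to $\psi|_{\Gamma_j}$. We obtain harmonic functions $P_{j,n}$ in $D_j$. Let $k_n$ solve the Dirichlet problem in $U$ with data $\sum_{i\ne j}P_{i,n}$ on $\Gamma_j$, and set $S_n\psi=\sum_jP_{j,n}-k_n$. Then (1) holds. If $\psi\ge0$, the upper limit of $S_n\psi$ at each $\zeta\in\partial U$ is at most $\psi(\zeta)$, and (2) follows from the maximum principle. Finally $k_n\to0$ uniformly, so $d\,|\nabla k_n|\to0$ uniformly by the interior gradient estimate. This gives (3).
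\end{proof}

\begin{prop}\label{iso}
Let $g\in C^{1,\alpha}(\overline U)$ be injective and holomorphic in $U$, with $g'\ne0$ on $\overline U$. Let $W\in C^{0,\alpha}(\partial U)$ satisfy $W>|g'|$. Then $g$ is the uniform limit on $\overline U$ of injective Lipschitz maps $G_n$, holomorphic in $U$, such that $|G_n'|=W$ almost everywhere on $\partial U$ and each $G_n(\Gamma_j)$ is a quasicircle.
\end{prop}

\begin{proof}
Put $\phi=\log(W/|g'|)>0$ on $\partial U$. We look for $G_n$ with $|G_n'|=|g'|e^{u_n}$, where $u_n$ is close to $S_n\phi$.

\medskip\noindent{\bf Periods.} Fix $z_0\in U$. For $1\le j\le J$, let $a_j$ be the centre of $\Gamma_j$. Let $\gamma_j$ be a loop in $U$ based at $z_0$, with winding number $\delta_{ij}$ around $a_i$. For $u$ harmonic in $U$, the function $\Phi_u(z)=u(z_0)+\int_{z_0}^z2\partial_zu\,dz$ is holomorphic, possibly multivalued, and has real part $u$. Continuing it along $\gamma_j$, define
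\[
\Pi(u)=\Big(\Im\int_{\gamma_j}2\partial_zu\,dz,\ \int_{\gamma_j}g'e^{\Phi_u}dz\Big)_{1\le j\le J}\in(\R\times\CC)^J.
\]
If $\Pi(u)=0$, then $\Phi_u$ is single valued and $g'e^{\Phi_u}$ has a primitive in $U$. Note that $\Pi(0)=0$.

Let $V\subset C^{0,\alpha}(\overline U)$ be the real span of the $3J$ harmonic functions
\[
\log|z-a_i|,\qquad\Re\frac1{g'(z)(z-a_i)},\qquad\Im\frac1{g'(z)(z-a_i)}.
\]
The differential of $\Pi$ at $0$ sends $\Re\frac c{g'(z)(z-a_i)}$ to $(0,2\pi\sqrt{-1}\,c\,\delta_{ij})_j$. It sends $\log|z-a_i|$ to a vector with first components $2\pi\delta_{ij}$. It is therefore an isomorphism from $V$ onto $(\R\times\CC)^J$.

By Lemma \ref{Sn}(3) and the linearity of $S_n$, the continuous maps $v\mapsto\Pi(v+S_n(\phi-v))$ converge to $\Pi$ uniformly on bounded subsets of $V$. By Brouwer's degree they have, for large $n$, zeros $v_n\to0$. (If $J=0$, take $v_n=0$.) Set
\[
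u_n=v_n+S_n(\phi-v_n),\qquad G_n(z)=g(z_0)+\int_{z_0}^zg'e^{\Phi_{u_n}}dz.
\]

For large $n$ we have $\phi-v_n>0$ on $\partial U$, so the $u_n$ are uniformly bounded above. Hence the $G_n$ are uniformly Lipschitz on $\overline U$. They converge to $g$ locally uniformly, and so uniformly on $\overline U$. The nontangential limit of $u_n$ is $\phi$, so $|G_n'|=W$ almost everywhere on $\partial U$.

\medskip\noindent{\bf Injectivity.} We argue as in the univalence criteria of Becker type. Cauchy's estimate gives $d\,|g''/g'|\le Cd^\alpha$, and $\sup_Ud\,|\nabla u_n|\to0$. So, given $\kappa>0$, there is $r>0$, small compared with the radii and the mutual distances of the circles, such that for all large $n$ the map $G=G_n$ satisfies
\[
d\,|G''/G'|\le\kappa\qquad\text{where }d\le3r.
\]
Let $z,w\in\overline U$ satisfy $d(z)\le r$ and $0<\ell:=|z-w|\le r$. Let $b$ be obtained by moving $z$ radially away from the nearest circle by the distance $\ell$. Any $x\in\overline U$ with $|x-z|\le\ell$ can be joined to $b$ by a radial segment followed by an arc concentric with that circle. Parametrized by arc length from $x$, this path $\gamma$ has length $L\le C\ell$ and satisfies $d(\gamma(t))\ge t/C$, where $C$ depends only on $U$. Hence
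\[
|\log G'(\gamma(t))-\log G'(b)|\le C\kappa\log(L/t).
\]
If $\kappa$ was chosen small enough, we deduce
\[
|G(x)-G(b)-G'(b)(x-b)|\le|G'(b)|\int_0^L\big((L/t)^{C\kappa}-1\big)dt\le\tfrac14|G'(b)|\ell.
\]
Applying this to $x$, $z$ and $w$ gives
\begin{equation}\label{three}
|G(w)-G(z)|\ge\tfrac12|G'(b)|\ell>0,\qquad|G(x)-G(z)|\le3|G(w)-G(z)|.
\end{equation}

Suppose now that $G_n(z_n)=G_n(w_n)$ with $z_n\ne w_n$ along a subsequence. By uniform convergence and the injectivity of $g$, we may assume that $z_n$ and $w_n$ have a common limit. This limit is not in $U$, where $G_n\to g$ locally in $C^1$ and $g'\neq0$. It is not on $\partial U$, by \eqref{three}. So $G_n$ is injective for large $n$. Finally, take $z,w\in\Gamma_j$ close to each other and $x$ on the short arc between them. Then \eqref{three} is Ahlfors' three point condition, so $G_n(\Gamma_j)$ is a quasicircle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
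We may assume $\alpha<1$. By Koebe's theorem there is a conformal bijection $h:U\to\om$, with $U$ as above. By the Kellogg--Warschawski theorem, $h$ and $g\circ h$ extend to injective $C^{1,\alpha}$ maps on $\overline U$ with nonvanishing derivative. Apply Proposition \ref{iso} to $t\,g\circ h$, with $t<1$ close to $1$, and to $W=\Lambda|h'|$. For large $n$, the domain $\Om_\epsilon=G_n(U)$ is as close to $\Om$ as required. By \eqref{inv},
\[
|\partial\Om_\epsilon|=\Lambda|\partial\om|,\qquad\sigma_k(\Om_\epsilon)=\sigma_k(U,\Lambda|h'|)=\Lambda^{-1}\sigma_k(\om).\qedhere
\]
\end{proof}

\begin{rem}
Restrict $G_n$ to slightly smaller domains bounded by circles concentric with the $\Gamma_j$. The images are smooth, and the pulled back weights converge to $W$ boundedly and almost everywhere, hence in $L^2$. As the trace maps $H^1(U)$ into $L^4(\partial U)$, each eigenvalue converges. This recovers \cite[Theorem 1.1]{BN}.
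\end{rem}

\begin{rem}
The weight $W$ in Proposition \ref{iso} can be any positive H\"older function, up to a large constant factor. Thus every smooth compact Riemannian surface of genus zero with boundary is Steklov isospectral to a rectifiable planar domain of the same boundary length. For instance, the maximum of $|\partial\Om|\sigma_1$ among Riemannian annuli, given by the critical catenoid \cite{FS}, is attained by a rectifiable planar annulus. It is not attained by a smooth one \cite{KL}.
\end{rem}

\section{Sharp stability under a priori bounds}

Let $\Om$ be a rectifiable Jordan domain of perimeter $2\pi$, and $g:\D\to\Om$ a Riemann map. By the theorem of F. and M. Riesz, $g'$ is in the Hardy space of exponent $1$, and \eqref{inv} holds with the weight $\Theta=|g'|$. Norms $\|\cdot\|_p$ are taken in $L^p(\T,m)$, and we write
\[
\theta_k=\widehat\Theta(k),\qquad f=\Theta-1,\qquad\delta=\delta(\Om).
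\]
Thus $\theta_0=1$. The centre of mass argument of \cite{We} provides an automorphism of $\D$ after which $\theta_1=0$. After a rigid motion of $\Om$, we also have $g(0)=0$ and $g'(0)>0$. We call such a map \emph{balanced}.

The proof has three steps.
\begin{itemize}
\item The deficit controls $f$ in $H^{-1/2}$, as in \cite{BN}.
\item We write $g(z)/z-1$ exactly as a term linear in $f$ plus a term which is quadratic in $\arg g'$. The linear term is responsible for the rate $\sqrt{\delta\log(1/\delta)}$.
\item The a priori bound controls the quadratic term in $L^p$ for some $p>1$. We never estimate $f$ in $L^\infty$, which is the lossy step in \cite{BN}.
\end{itemize}

Set $E(\varphi)=\sum|n||\widehat\varphi(n)|^2$ and $\Var(\varphi)=\int|\varphi|^2\Theta\,dm-|\int\varphi\Theta\,dm|^2$. By \eqref{inv}, $\sigma_1(\Om)$ is the infimum of $E/\Var$ over nonconstant continuous $\varphi$.

The next lemma is \cite[Proposition 3.1]{BN} with an asymptotically sharp constant. See \cite{KNPS} for estimates of this type on closed surfaces, and \cite[Section 2.2]{CZ} for the same constant in the case of polygons.

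\begin{lem}\label{Hm}
If $g$ is balanced, then $\displaystyle(1-\delta)^2\sum_{k\ge2}\frac{|\theta_k|^2}k\le\frac\delta2$.
\end{lem}

\begin{proof}
The Hermitian form $Q=E-(1-\delta)\Var$ is nonnegative on trigonometric polynomials, and $Q(z)=\delta$. For $\varphi=\sum_{n\ne0,1}c_nz^n$ we have $Q(\varphi,z)=-(1-\delta)\sum c_n\overline{\theta_{n-1}}$, while $|Q(\varphi,z)|^2\le Q(z)Q(\varphi)\le\delta E(\varphi)$. By duality,
\[
(1-\delta)^2\sum_{n\ne0,1}\frac{|\theta_{n-1}|^2}{|n|}\le\delta.
\]
It remains to group the terms $n=1\pm k$ and to use $\frac1{k+1}+\frac1{k-1}\ge\frac2k$.
\end{proof}

\begin{rem}\label{rough}
If $\delta=0$, then $\Theta=1$ almost everywhere. For a Lipschitz domain, $\log|g'|$ is the Poisson integral of its boundary values (the Smirnov property \cite[Chapter 7]{Po}), so $\Om$ is then a disk.
\end{rem}

\begin{lem}\label{comp}
If $\delta(\Om_n)\to0$, a subsequence of the balanced maps $g_n$ converges uniformly on $\overline\D$ to a map $g$ with $|g'|\le1$.
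\end{lem}

\begin{proof}
By Lemma \ref{Hm}, $\Theta_nm\rightharpoonup m$. As $m$ has no atoms, the maps $g_n|_\T$ are equicontinuous. They are also bounded by $\pi$, so Ascoli's theorem and the maximum principle give the convergence. Finally, $|g_n'|$ is at most the Poisson integral of $\Theta_n$, which tends to $1$ at each point of $\D$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{B}]
For (1)$\Rightarrow$(2), apply Theorem \ref{A} to $\om=\D$ and the maps $g(rz)$, with $r\to1$. The implication (2)$\Rightarrow$(3) is obvious. Assume (3). After undoing the scaling and the rigid motions, Lemma \ref{comp} gives a uniform limit $g$ of Riemann maps of $\Om_n$, with $|g'|\le\Lambda$ and $g(\T)=\partial\Om$. It is nonconstant, hence univalent in $\D$. So $g(\D)$ is a bounded domain with boundary $\partial\Om$, that is, $g(\D)=\Om$.
\end{proof}

From now on $g$ is balanced and $0<\delta\le\frac12$. (In the classes considered, $\delta=0$ gives the disk by the argument of Remark \ref{rough}.) For a real function $\varphi\in L^1(\T)$, put
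\[
T\varphi(z)=\widehat\varphi(0)+2\sum_{k\ge1}\frac{\widehat\varphi(k)}{k+1}z^k.
\]
We have $\|T\varphi\|_2\le C\|\varphi\|_1$ and, by the Hausdorff--Young inequality, $\|T\varphi\|_\infty\le C\|\varphi\|_{5/4}$. Comparing Taylor coefficients shows that $g(z)/z=T(\Re g')$. This is the identity on which everything rests:
\begin{equation}\label{key}
\frac{g(z)}z=1+Tf-T\rho,\qquad\rho:=\Theta-\Re g'=\Theta\,(1-\cos\arg g').
\end{equation}

For $N\ge2$, let $R_N=\sup_t\big|\sum_{k>N}\frac{\theta_k}{k+1}e^{ikt}\big|$. For $2\le p<\infty$ and every trigonometric polynomial $P$ of degree at most $N$, we have
\begin{equation}\label{tail}
R_N\le C_pN^{-1+1/p}\|f-P\|_p.
\end{equation}
Indeed, the series is the convolution of $f-P$ with $Z_N=\sum_{k>N}e^{ikt}/(k+1)$. We have $\|Z_N\|_2\le N^{-1/2}$, and $|Z_N(t)|\le C/(N|t|)$ for $|t|\le\pi$ by Abel summation. Using the first bound for $|t|\le1/N$ and the second elsewhere gives $\|Z_N\|_{p'}\le C_pN^{-1/p'}$.

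\begin{prop}\label{lin}
For every $N\ge2$,
\begin{equation}\label{gz}
\|g-z\|_\infty\le C\big(\sqrt{\delta\log N}+R_N+\|\rho\|_{5/4}\big),\qquad\|g-z\|_2\le C\big(\sqrt\delta+\|\rho\|_1\big).
\end{equation}
Moreover, along any sequence of domains and integers $N$ such that $N\to\infty$, $\delta\log N\to0$ and $R_N+\|\rho\|_{5/4}=O(\sqrt\delta)$, we have
\begin{equation}\label{sharp}
\dH(\Om,\D)\le(1+o(1))\sqrt{\delta\log N}.
\end{equation}
\end{prop}

\begin{proof}
The estimates \eqref{gz} follow from \eqref{key}, Lemma \ref{Hm} and the Cauchy--Schwarz inequality.

For \eqref{sharp} we have to choose the best translation. Let $r(t)=\Re\sum_{k=2}^N\frac{2\theta_k}{k+1}e^{ikt}$, and let $c\in\CC$ minimize $M=\|r-\Re(ce^{-it})\|_\infty$. Then $|c|\le2\|r\|_\infty=O(\sqrt{\delta\log N})$, and \eqref{key} gives
\[
|g(e^{it})-c|=1+r(t)-\Re(ce^{-it})+O(\sqrt\delta+\delta\log N).
\]
The curve $g(\T)$ winds once around $c$, so $\dH(\Om,\D)\le M+o(\sqrt{\delta\log N})$.

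By the Hahn--Banach theorem, $M=\int r\,d\lambda$ for some real measure $\lambda=\lambda^+-\lambda^-$ of total variation at most $1$ with $\int e^{it}d\lambda=0$. By Lemma \ref{Hm},
\begin{equation}\label{M}
M^2\le\frac{2\delta}{(1-\delta)^2}\sum_{k=1}^N\frac1k\Big|\int e^{ikt}d\lambda\Big|^2=\frac{2\delta}{(1-\delta)^2}\iint L_N(t-t')\,d\lambda(t)\,d\lambda(t'),
\end{equation}
where $L_N(t)=\sum_{k=1}^N\frac{\cos kt}k$. We have $-C\le L_N\le1+\log N$, and $|L_N(t)|\le C/\ell$ for $\ell\le|t|\le\pi$.

Let $I$ be an arc with centre $t'$ and half-length $\ell<\pi/2$. From $\int\cos(t-t')\,d\lambda(t)=0$ we get $\lambda^\pm(I)\cos\ell\le1-\lambda^\pm(I)$, that is, $\lambda^\pm(I)\le1/(1+\cos\ell)$. In the double integral, the cross terms between $\lambda^+$ and $\lambda^-$ contribute at most $C$. So this integral is at most
\[
\frac{1+\log N}{1+\cos\ell}+\frac C\ell,
\]
which is $(\frac12+o(1))\log N$ for $\ell=(\log N)^{-1/3}$. Inserting this in \eqref{M} concludes the proof.
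\end{proof}

We now estimate $\rho$. Denote by $\varphi_h(t)$ the mean of $\varphi$ over $[t-h,t+h]$. Since $(\sin x/x)^2\le1/|x|$, Lemma \ref{Hm} gives
\begin{equation}\label{avg}
\|f_h\|_2^2\le4\delta/h\qquad\text{for all }h>0.
\end{equation}
We write $\log g'=u+iv$ with $v(0)=0$, and use a tilde for conjugate functions.

\begin{prop}\label{rho}
Let $\Om\in\A(\mu)$. It has a balanced map for which $\|u\|_\infty\le C$, the modulus of continuity of $f$ is at most $C\mu$, and $\|\rho\|_{5/4}\le C\eta(\delta)$. Here $C$ depends only on $\mu$.
\end{prop}

\begin{proof}
Let $g_0$ be the map in the definition of $\A(\mu)$. Since $|g_0'|$ has mean $1$ on $\T$, it takes the value $1$ there, and so $|\log|g_0'||\le\mu(\pi)$. Up to a rigid motion, a balanced map is $g_0\circ\chi^{-1}$, where $\chi(z)=\frac{z-\zeta}{1-\bar\zeta z}$ satisfies $\int\chi|g_0'|\,dm=0$. As $\chi(z)+\zeta=\frac{(1-|\zeta|^2)z}{1-\bar\zeta z}$, we obtain
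\[
|\zeta|\le e^{\mu(\pi)}(1-|\zeta|^2)\int\frac{dm}{|1-\bar\zeta z|}\le e^{\mu(\pi)}\sqrt{1-|\zeta|^2}.
\]
So $\zeta$ stays in a fixed compact subset of $\D$, as was also observed in \cite{BN}. By the concavity of $\mu$, the first two assertions follow. In particular $\|f-f_h\|_\infty\le C_1\mu(h)$ for all $h>0$.

Let $h_0\mu(h_0)^2=\delta$, so that $\eta:=\eta(\delta)=\mu(h_0)^2=\delta/h_0$. For $y\ge1$, take $h=yh_0$. Concavity and \eqref{avg} give
\[
\|f-f_h\|_\infty\le C_1y\sqrt\eta,\qquad\|f_h\|_2^2\le4\eta/y.
\]
By Chebyshev's inequality,
\[
m\{|f|>2C_1y\sqrt\eta\}\le m\{|f_h|>C_1y\sqrt\eta\}\le4C_1^{-2}y^{-3}.
\]
Integrating in $y$, we get $\|f\|_{5/2}\le C\sqrt\eta$. Now $|u|\le C|f|$ on $\T$ and $v=\tilde u$, so $\|v\|_{5/2}\le C\sqrt\eta$ by M. Riesz's theorem. Since $0\le\rho\le Cv^2$, the result follows.
\end{proof}

For convex sets $\Theta$ may be unbounded, and we use the monotonicity of the normal instead.

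\begin{prop}\label{cvx}
Let $\Om\in\mathcal K$ and $2\le p<\infty$. If $\delta$ is small enough, depending on $p$, then
\[
\|\rho\|_{5/4}\le C\sqrt\delta,\qquad\|f\|_p\le C_p\big(\delta\log(1/\delta)\big)^{1/4}.
\]
\end{prop}

\begin{proof}
For a convex domain, $\log g'(z)=\log g'(0)-2\int\log(1-z\bar\zeta)\,d\nu(\zeta)$ for some probability measure $\nu$ on $\T$. Hence $\log g'$ is in the Hardy space of exponent $2$, $|v|\le\pi$, and $v$ has total variation at most $4\pi$ on $\T$. For almost every $t$, the outer normal at $g(e^{it})$ is $e^{i(t+v(t))}$.

Set $\tau=\|g-z\|_\infty$. We claim that $\tau\to0$ as $\delta\to0$. Indeed, the perimeter of convex sets is continuous for the Hausdorff distance. So any limit given by Lemma \ref{comp} is nonconstant and maps $\D$ conformally onto a convex domain of perimeter $2\pi$. Its derivative is bounded by $1$, so it has modulus $1$ almost everywhere on $\T$. The logarithm of this derivative is in the Hardy space, so the limit is the identity.

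Assume then that $\tau$ is small. As $\Om$ contains the disk of radius $1-\tau$ centred at $0$,
\[
1-\tau\le\Re\big(e^{-i(t+v(t))}g(e^{it})\big)\le\cos v(t)+\tau,
\]
whence $\|v\|_\infty\le C\sqrt\tau$. We have $u=\log g'(0)-\tilde v$ and $|g'(0)-1|\le\tau$. Zygmund's inequality $\int\exp(|\tilde v|/\|v\|_\infty)\,dm\le C$ then gives $\int\exp(c|u|/\sqrt\tau)\,dm\le C$. Since $f=e^u-1$, for $\tau$ small depending on $p$ we obtain
\[
\|f\|_p\le C_p\sqrt\tau,\qquad\|f-u\|_2\le C\tau.
\]
By \eqref{avg} and the bound on the variation of $v$,
\[
\|v_h\|_2\le\|u_h\|_2\le2\sqrt{\delta/h}+C\tau,\qquad\|v-v_h\|_2^2\le2\|v\|_\infty\|v-v_h\|_1\le Ch\sqrt\tau.
\]
The choice $h=\delta^{1/2}\tau^{-1/4}$ yields $\|v\|_2^2\le C(\delta^{1/2}\tau^{1/4}+\tau^2)$. Therefore
\begin{equation}\label{rc}
\|\rho\|_{5/4}\le\|\Theta\|_{15/2}\|v\|_3^2\le C\|v\|_2^{4/3}\|v\|_\infty^{2/3}\le C\big(\delta^{1/3}\tau^{1/2}+\tau^{5/3}\big).
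\end{equation}
Apply \eqref{gz} with $N=\lceil1/\delta\rceil$, and \eqref{tail} with exponent $2$ and $P=0$. We get
\[
\tau\le C\big(\sqrt{\delta\log(1/\delta)}+\delta^{1/3}\tau^{1/2}+\tau^{5/3}\big),
\]
and hence $\tau\le C\sqrt{\delta\log(1/\delta)}$. This gives the bound on $f$, and \eqref{rc} gives the bound on $\rho$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{E}]
Take $N=\lceil1/\delta\rceil$. Then $R_N\le C\sqrt\delta$ by \eqref{tail}. Propositions \ref{lin} and \ref{rho} give, for small $\delta$,
\[
\dH(\Om,\D)\le\|g-z\|_\infty\le C\big(\sqrt{\delta\log(1/\delta)}+\eta(\delta)\big).
\]
For the asymmetry, note that the curves $\T$ and $g(\T)$ have different winding numbers around almost every point of $\Om\triangle\D$. Such a point lies in the image of the Lipschitz homotopy $(y,t)\mapsto e^{it}+y(g(e^{it})-e^{it})$, $0\le y\le1$. Its Jacobian is at most $(1+\Theta)|g(e^{it})-e^{it}|$. Hence
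\[
|\Om\triangle\D|\le C\|g-z\|_1\le C\big(\sqrt\delta+\eta(\delta)\big).
\]
The centred disk $B$ of area $|\Om|$ satisfies $|\Om\triangle B|\le2|\Om\triangle\D|$, and the bound on $\mathcal F(\Om)$ follows.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{C}]
We have $\A(K,\alpha)\subset\A(\mu)$ with $\mu(h)=Kh^\alpha$. This settles the case $\alpha<\frac12$.

If $\alpha\ge\frac12$, Proposition \ref{rho} gives $\|\rho\|_{5/4}=O(\sqrt\delta)$. By Jackson's theorem, there is $P$ of degree at most $N$ with $\|f-P\|_\infty\le CN^{-\alpha}$. So $R_N\le C_pN^{-1-\alpha+1/p}$ by \eqref{tail}. Fix $\beta>\frac1{2(1+\alpha)}$ and put $N=\lceil\delta^{-\beta}\rceil$. Taking $p$ large, we get $R_N=O(\sqrt\delta)$. Then \eqref{sharp} gives
\[
\dH(\Om,\D)^2\le(\beta+o(1))\,\delta\log(1/\delta),
\]
and we let $\beta$ decrease to $\frac1{2(1+\alpha)}$.

For convex sets, Proposition \ref{cvx} and \eqref{tail} give $R_N\le C_pN^{-1+1/p}(\delta\log(1/\delta))^{1/4}$. The same argument then applies with any $\beta>\frac14$.
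\end{proof}

\section{Further remarks: optimality of the rates}

As in \cite[Section 4]{BN}, we prescribe the weight and reconstruct the domain. Let $f=\sum_{|k|\ge2}\theta_ke^{ikt}$ be a real trigonometric polynomial for which $a=\sum_{|k|\ge2}|\theta_k|$ is small. We set $\theta_1=0$. Put $u=\log(1+f)$, and define $g$ by $g(0)=0$ and $g'=e^{u+i\tilde u}$ on $\T$. Expanding the logarithm in the algebra of absolutely convergent Fourier series gives
\begin{equation}\label{v}
\|\tilde u-\tilde f\|_\infty\le Ca^2,\qquad\|\tilde f\|_\infty\le a.
\end{equation}
In particular $\Re g'>0$ on $\overline\D$, so $g$ is injective there. Thus $\Om=g(\D)$ has analytic boundary and perimeter $2\pi$, and $g$ is balanced.

\begin{lem}\label{up}
For this domain,
\[
\delta(\Om)\le B:=\max_{|c|^2=1/2}\Big\{2\Re(c^2\overline{\theta_2})+2\sum_{n\ge2}\frac{|c\theta_{n-1}+\bar c\theta_{n+1}|^2}{n-1-a}\Big\}.
\]
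\end{lem}

\begin{proof}
Note that $B\ge0$. Write a real test function with zero mean as $\varphi=w+\xi$, where $w=ce^{it}+\bar ce^{-it}$ and $\xi$ has only frequencies $|n|\ge2$. Since $|f|\le a$,
\begin{align*}
\Var(\varphi)-E(\varphi)&\le\int fw^2\,dm+2\int fw\xi\,dm-\sum_{|n|\ge2}(|n|-1-a)|\widehat\xi(n)|^2\\
&\le2\Re(c^2\overline{\theta_2})+\sum_{|n|\ge2}\frac{|\widehat{fw}(n)|^2}{|n|-1-a}\le2|c|^2B\le B\,E(\varphi).
\end{align*}
Hence $\sigma_1(\Om)\ge1/(1+B)\ge1-B$.
\end{proof}

\medskip\noindent{\bf The logarithm and the best constant.} Let $\frac12\le\alpha\le1$, let $N$ be large and even, and put $\epsilon=N^{-1-\alpha}/\log N$. Choose
\[
\theta_k=\epsilon\quad(k\text{ even},\ 4\le|k|\le N),\qquad\theta_{\pm2}=-\epsilon^2\log N,
\]
and let all other coefficients of $f$ vanish. This creates two antipodal bumps. The role of $\theta_{\pm2}$ is to prevent the first eigenvalue from splitting at leading order.

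We have $\sum(1+|k|)^\alpha|\widehat f(k)|\to0$. This is a Banach algebra norm, so the same holds for $u$. Hence $\Om\in\A(K,\alpha)$ for large $N$, whatever $K>0$. If $\alpha=1$, then moreover $\sup|g''/g'|\to0$, so $\Om$ is convex. It then also belongs to any given class $\A(\mu)$ for large $N$, because $\mu(h)\ge h\mu(\pi)/\pi$ on $[0,\pi]$.

For odd $n$ with $5\le n\le N-1$, the numerator in Lemma \ref{up} is $\epsilon^2(1+2\Re c^2)$. The expression to be maximized is therefore
\[
-2\epsilon^2\log N\,\Re c^2+\epsilon^2(1+2\Re c^2)\log N+O(\epsilon^2),
\]
and so $\delta\le s_N:=\epsilon^2(\log N+C)$.

On the other hand, $Tf(\pm1)=\epsilon(\log N+O(1))$. The map $g$ satisfies the bounds used in the proof of Proposition \ref{rho}, so $\|T\rho\|_\infty\le C\sqrt\delta=o(\epsilon\log N)$. By \eqref{key},
\[
\operatorname{diam}\Om\ge|g(1)-g(-1)|=2+(2+o(1))\,\epsilon\log N.
\]
Since $\log(1/s_N)\sim2(1+\alpha)\log N$, it follows that
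\[
\dH(\Om,\D)\ge(1-o(1))\,\epsilon\log N=(1-o(1))\sqrt{\frac{s_N\log(1/s_N)}{2(1+\alpha)}}.
\]
As $s_{N+2}/s_N\to1$, this proves the last two lower bounds in Theorem \ref{C}. It also proves that $D_{\A(\mu)}(s)\ge c\sqrt{s\log(1/s)}$.

\medskip\noindent{\bf The quadratic rate for the asymmetry.} We use the following observation. Let $P$ be a fixed polynomial of degree at least $2$. As $\tau\to0$,
\begin{equation}\label{obs}
\frac{g(z)}z=1+\tau P(z)+o(\tau)\text{ uniformly on }\T\quad\Longrightarrow\quad\mathcal F(\Om)\ge c\tau.
\end{equation}
Indeed, $\Om$ differs by an area $o(\tau)$ from the set $\{re^{it}:r<1+\tau\Re P(e^{it})\}$. A disk which differs from $\Om$ by an area $O(\tau)$ has centre $O(\tau)$ and radius $1+O(\tau)$. Up to $O(\tau^2)$, its polar equation is a trigonometric polynomial of degree at most $1$. Finally, $\Re P$ is at positive $L^1$ distance from such polynomials.

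Take $f=b\cos3t$, with $b=c_0\sqrt s$ and $c_0$ small. For small $s$ we have $\Om\in\A(\mu)$, and $\delta\le Cb^2\le s$ by Lemma \ref{up}. By \eqref{key} and \eqref{v}, $g(z)/z=1+bz^3/4+O(b^2)$. Thus $F_{\A(\mu)}(s)\ge c\sqrt s$.

\medskip\noindent{\bf The term $\eta(s)$.} It remains to bound $D_{\A(\mu)}(s)$ and $F_{\A(\mu)}(s)$ from below by $c\,\eta(s)$. By the two previous examples, we may assume that $\eta(s)\ge\sqrt s$. With $h\mu(h)^2=s$, this means $\mu(h)^2\ge h$. Put
\[
N=\lceil1/h\rceil,\qquad b=c_0\,\mu(1/N),\qquad f=b\cos t\cos Nt,
\]
where $c_0$ is a small constant. Then $b^2\asymp\eta(s)$ and $1/N=O(b^2)$. By concavity,
\[
|u(t)-u(t')|\le Cb\min\{1,N|t-t'|\}\le Cc_0\,\mu(|t-t'|),
\]
and Lemma \ref{up} gives $\delta\le Cb^2/N\le Cc_0^2s$. So for small $c_0$ we have $\Om\in\A(\mu)$ and $\delta\le s$. When $\mu(h)=Kh^\alpha$, we get in the same way $\Om\in\A(K,\alpha)$.

Here $\tilde f=b\cos t\sin Nt$, and \eqref{v} gives
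\[
\rho=\tfrac12\tilde f^2+O(b^3)=\tfrac18b^2(1+\cos2t)(1-\cos2Nt)+O(b^3).
\]
The term $Tf$, and the image under $T$ of the terms containing $\cos2Nt$, are $O(b/N)=O(b^3)$. So \eqref{key} becomes
\[
\frac{g(z)}z=1-\frac{b^2}8\Big(1+\frac{z^2}3\Big)+O(b^3).
\]
For small $s$, the domain $\Om$ is contained in a disk of radius $1-b^2/13$, whence $\dH(\Om,\D)\ge b^2/13$. By \eqref{obs} we also have $\mathcal F(\Om)\ge cb^2$. This completes the proofs of Theorems \ref{C} and \ref{E}.\qed

\end{document}
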